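\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\E{\textsf{E}}
\def\P{\textsf{P}}
\def\cF{{\mathcal F}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\def\dto{\stackrel d\longrightarrow}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Greek and Latin letters in random staircase tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dasse--Hartaut and Hitczenko proved central limit theorems for the Greek letters in a uniformly random staircase tableau and asked about the letter $q$. We show that the number of $q$'s is asymptotically normal with variance $n^3/36$, jointly with their statistics, and that it obeys a local limit theorem. More generally, for arbitrary positive weights of the six letters $\a,\b,\g,\delta,q,u$ we find the joint limit law of the letter counts and of the number of $\a/\g$ on the diagonal. For $q\ne u$ there are phase transitions: the limit is normal off three critical lines, and it involves Rayleigh and uniform variables on them.
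\end{abstract}

\vspace{.5cm}
\noindent{\em Key words and phrases:} Askey--Wilson integral, asymptotic normality, phase transition, staircase tableaux.

\section{Introduction}

Corteel and Williams \cite{cw} expressed the steady state of the asymmetric exclusion process with open boundaries (ASEP) through staircase tableaux. Every box of such a tableau carries one of the six letters $\a,\b,\g,\delta,q,u$, and the letters also stand for the six rates of the process. Dasse--Hartaut and Hitczenko \cite{dh} considered a uniformly random tableau of size $n$. They proved that five statistics of its Greek letters are asymptotically normal, among them the number $A_n$ of $\a/\g$ on the diagonal. They left the number $N_q$ of $q$'s as an open problem.

Hitczenko and Janson \cite{hj2} extended the theorems of \cite{dh} to arbitrary weights of the Greek letters, and added local limit theorems. Letters on the other diagonals were studied in \cite{hl,lohss}. All of these papers take $q=u=1$ and do not count the $q$'s. We know of two cases in which the behavior of $N_q$ has been found, and in both of them two Greek letters are absent. For $\a=\b=1$ and $\g=\delta=0$, it counts the superfluous ones of a permutation tableau, which are asymptotically normal by \cite{hj1}. For $\a=\delta=0$ its generating function is a product \cite{cdh}.

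In this paper we solve the problem from \cite{dh} and remove the restriction $q=u$. The results are stated in Section~\ref{sec:main}. For the uniform measure, Theorem~\ref{thm:sym} gives
\[\frac{N_q-n^2/4}{\sqrt{n^3/36}}\dto N(0,1).\]
The same theorem covers all Greek weights when $q=u$, and it gives the joint law of $N_q$ and the statistics of \cite{dh}. Theorems~\ref{thm:asym} and~\ref{thm:diag} treat all positive weights with $q\ne u$. Hitczenko and Janson observed that the weights have only a second order effect on their statistics. For $q\ne u$ this is no longer so, and even asymptotic normality may fail.

The transitions occur on the lines of the phase diagram of the ASEP. The fluctuations of the number of {\em particles}, that is, of $\a/\delta$ on the diagonal, are known; see \cite{del,bw,wwy} and the recent series \cite{sy}. We keep this number as an auxiliary coordinate and claim no novelty for its marginal law. The letter counts and $A_n$ are not functions of the particle configuration, so those results do not give their laws. Transitions through a Rayleigh law also occur in Gibbs models of lattice paths \cite{bkww}.

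\section{Definitions and notation}

A {\it staircase tableau of size $n$} has left--justified rows of lengths $n,n-1,\dots,1$, from top to bottom. Its columns are numbered $1,\dots,n$ from the left, and the lowest boxes of the columns form the diagonal. Some boxes, including all diagonal ones, contain one of $\a,\b,\g,\delta$. No Greek letter may lie to the left of a $\b/\delta$ in its row, or above an $\a/\g$ in its column. Here $\b/\delta$ means ``$\b$ or $\delta$''.

The other boxes receive Latin letters. A box to the left of a $\b$ gets $u$, and a box to the left of a $\delta$ gets $q$. Any remaining box gets $u$ if the nearest Greek letter below it is $\a/\delta$, and $q$ if that letter is $\b/\g$. The weight $\wt(S)$ of a tableau $S$ is the product of its letters. For example,
\begin{equation}\label{example}
\begin{matrix}\b&q&\a\\ \b&\g&\\ \b&&\end{matrix}
\end{equation}
has weight $\a\b^3\g q$. We assign numerical values to the letters, write $Z_n$ for the total weight of the tableaux of size $n$, and choose $S$ with probability $\wt(S)/Z_n$.

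Let $N_*$ be the number of letters $*$ in the tableau. A row is {\it free} if it contains no $\b/\delta$; these are the $\a/\g$ rows of \cite{dh}. The other statistics are as follows.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
parameter&notation&value in \eqref{example}\\\hline
total \# of $\a/\g$&$\Gamma_n$&2\\\hline
total \# of $\b/\delta$&$\Delta_n$&3\\\hline
\# of free rows&$r_n=n-\Delta_n$&0\\\hline
\# of $\a/\g$ on the diagonal&$A_n$&2\\\hline
\# of $\a/\delta$ on the diagonal&$\Pi_n$&1\\\hline
\# of $\g$ on the diagonal&$D^\g$&1\\\hline
\# of $\delta$ on the diagonal&$D^\delta$&0\\\hline
\end{tabular}
\end{center}

\noindent The number of $\b/\delta$ on the diagonal is $n-A_n$, and the six letter counts add up to $n(n+1)/2$. So neither that number nor $N_u$ needs separate treatment.

Multiplying all weights by a constant does not change the measure. Also, the exchange $\a\leftrightarrow\g$, $\b\leftrightarrow\delta$, $q\leftrightarrow u$ is an involution on tableaux which preserves $\Gamma_n$, $\Delta_n$ and $A_n$. We therefore assume that $u=1$ and $0<q\le1$.

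When $q=1$ we allow nonnegative Greek weights with $\a+\g>0$ and $\b+\delta>0$, and we put
\[g=\frac1{\a+\g},\quad h=\frac1{\b+\delta},\quad p_1=g\g,\quad p_2=h\delta,\quad \tau=1-p_1-p_2.\]
When $q<1$ all weights are positive. We then put $\kappa=\a\b/(1-q)$ and define $a,b>0$ and $c,d\in(-1,0)$ by
\begin{equation}\label{abcd}
(1+a)(1+c)=\frac{1-q}\a,\quad ac=-\frac\g\a,\qquad (1+b)(1+d)=\frac{1-q}\b,\quad bd=-\frac\delta\b .
\end{equation}
Thus $a$ and $c$ are the roots of $\a x^2-(1-q-\a+\g)x-\g$, and likewise for $b$ and $d$.

We write $(x_1,\dots,x_k)_\infty=\prod_i\prod_{j\ge0}(1-x_iq^j)$. The positive constants $C$ and $\eps$ may depend on the weights and may change from line to line.

\section{Preliminaries and outline of the argument}\label{sec:prelim}

As in \cite{dh}, we add columns at the left end and follow the number of free rows. For $q=1$ this gives a simple way to generate a random tableau, and the statistics turn out to be close to martingales. For $q<1$ it gives a recurrence, which we solve by a contour integral. That integral records all letter counts, but not $A_n$. To reach $A_n$ we cut the tableau into blocks and use a renewal argument.

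\subsection{Generating a random tableau when $q=1$}

Put $t_j=h+j$. We fill the columns in the order $j=n,n-1,\dots,1$. Let $R_j$ be the number of free rows of the tableau formed by the columns $j+1,\dots,n$, so that $R_n=0$ and $R_0=r_n$. Column $j$ is filled as follows, with all choices independent.
\begin{itemize}
\item Mark the diagonal box. Mark each of the $R_j$ boxes in free rows with probability $1/t_j$, and let $K_j$ be the number of these further marks.
\item Choose $I_j\in\{0,1\}$ with $\P(I_j=0)=g/(g+t_{j-1})$. If $I_j=1$, the highest mark receives an $\a/\g$. All other marks receive a $\b/\delta$.
\item Make each $\a/\g$ a $\g$ with probability $p_1$, and each $\b/\delta$ a $\delta$ with probability $p_2$.
\end{itemize}
This extends the Markov chain for permutation tableaux in \cite[Section~2]{hj1}.

\begin{lemma}\label{lem:sample}
The procedure produces $S$ with probability $\wt(S)/Z_n$.
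\end{lemma}
\begin{proof}
Each arrangement of $\a/\g$'s and $\b/\delta$'s comes from exactly one choice of the marks and the $I_j$. Since $R_{j-1}=R_j-K_j+I_j$, the choice made in column $j$ has probability
\[t_j^{-K_j}\Big(\frac{t_{j-1}}{t_j}\Big)^{R_j-K_j}\frac{t_{j-1}^{I_j}g^{1-I_j}}{g+t_{j-1}}
=\frac{t_{j-1}^{R_{j-1}}}{t_j^{R_j}}\cdot\frac{g^{1-I_j}}{g+t_{j-1}}.\]
The product over $j$ telescopes to a constant times $h^{n-\Delta_n}g^{n-\Gamma_n}$. This is proportional to $(\a+\g)^{\Gamma_n}(\b+\delta)^{\Delta_n}$, and the last step splits each factor correctly.
\end{proof}

It helps to think of $R_j$ as a population. In column $j$ each individual dies with probability $1/t_j$, and then $I_j$ individuals are born. For $i>j$, column $i$ contributes to $R_j$ with probability $(\E I_i)t_j/t_{i-1}=t_j/(g+t_{i-1})$, independently of the other columns. Hence both $R_j$ and $K_j$ are sums of independent indicators. With $\ell_j=R_j/t_j$ we get, for $1\le j\le n$,
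\begin{equation}\label{moments}
\lambda_j:=\E\ell_j=\E K_j=\ln\frac nj+O\Big(\frac1j\Big),\qquad
\|\ell_j-\lambda_j\|_4^2\le\frac{C(1+\lambda_j)}j,
\end{equation}
and $\|\ell_j\|_4\le\|K_j\|_4\le C(1+\lambda_j)$.

\subsection{Adding a column when $q<1$}

In this subsection and in Section~\ref{sec:gf}, $b$ and $d$ are free variables. Define $z=z(b,d)$ and $s$ by
\[(1-q)z=\b(1+b)(1+d),\qquad \delta s=-\b bd,\]
and put
\[w_{b,d}(S)=\wt(S)\,y^{\Pi_n}z^{r_n}s^{N_\delta},\qquad Z_n(b,d)=\sum_Sw_{b,d}(S).\]
The values in \eqref{abcd} give $z=s=1$.

\begin{lemma}\label{lem:column}
Let $b\ne d$. The sum of $w_{b,d}$ over all tableaux obtained from $S$ by adding one column on the left equals
\[\kappa X(b,d)\,w_{b,qd}(S)+\kappa X(d,b)\,w_{qb,d}(S),\]
where
\[X(b,d)=\frac{(1+b)(1+yb)(1-ad)(1-cd)}{b-d}.\]
\end{lemma}
\begin{proof}
Let $S$ have $r$ free rows. The new boxes in the other rows contribute $q^{N_\delta(S)}$. Read the rest of the new column upward, and remember the last Greek letter seen. Order the letters as $\b,\delta,\a,\g$. The diagonal box and each free row contribute, respectively,
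\[\mathbf v=(\b,\ y\delta s,\ y\a z,\ \g z),\qquad
\mathbf M=\begin{pmatrix}qz+\b&\delta s&\a z&\g z\\ \b&z+\delta s&\a z&\g z\\0&0&z&0\\0&0&0&qz\end{pmatrix}.\]
So the sum is $\wt(S)y^{\Pi(S)}(qs)^{N_\delta(S)}\,\mathbf v\mathbf M^r\mathbf 1$, where $\mathbf 1$ is the column of ones.

Let $\mathbf l(b,d)=(-\b d,\,-\b bd,\,\a z,\,-\g zd)$. We have
\[z(b,qd)=z-\b d(1+b)=qz+\b(1+b),\]
and these two expressions give $\mathbf l(b,d)\mathbf M=z(b,qd)\,\mathbf l(b,d)$, coordinate by coordinate. The same holds with $b$ and $d$ exchanged. Moreover,
\[\mathbf v=\frac{(1+yb)\,\mathbf l(b,d)-(1+yd)\,\mathbf l(d,b)}{b-d}.\]
Finally,
\[\mathbf l(b,d)\mathbf 1=\frac{\b(1+b)}{1-q}\big(\a-(1-q-\a+\g)d-\g d^2\big)=\kappa(1+b)(1-ad)(1-cd).\]
Multiplying $b$ or $d$ by $q$ replaces $s$ by $qs$, so the lemma follows.
\end{proof}

\section{The generating function for $q<1$ and some consequences}\label{sec:gf}

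By Lemma~\ref{lem:column} and induction, $\kappa^{-n}Z_n(b,d)$ is a polynomial in $a,b,c,d,q,y$, symmetric in $b$ and $d$. We may thus let these variables be complex, with $0<|q|<1$ and $y=\eta^2\neq0$. Put
\begin{gather*}
m_n=(abcdq^n)_\infty\,\kappa^{-n}Z_n(b,d),\qquad (e_1,e_2,e_3,e_4)=(a/\eta,\,b\eta,\,c/\eta,\,d\eta),\\
L(w)=(1+\eta w)(1+\eta/w),\qquad
\omega(w)=\frac{(q,w^2,w^{-2})_\infty\prod_{i<j}(e_ie_j)_\infty}{\prod_i(e_iw,e_i/w)_\infty}.
\end{gather*}
The next formula is known \cite{usw,cw,cssw}. Lemma~\ref{lem:column} gives a short proof.

\begin{proposition}\label{prop:aw}
If $|e_i|<1$ for all $i$, then
\[m_n=\frac1{4\pi i}\oint_{|w|=1}L(w)^n\omega(w)\frac{dw}w.\]
\end{proposition}
\begin{proof}
For $n=0$ this is the Askey--Wilson integral \cite[Theorem~2.1]{aw}, whose value is $(e_1e_2e_3e_4)_\infty$. For the inductive step we may assume that $b\ne d$. Then
\[(b-d)(1-ybd)L(w)=(1+b)(1+yb)(1-e_4w)\Big(1-\frac{e_4}w\Big)-(1+d)(1+yd)(1-e_2w)\Big(1-\frac{e_2}w\Big),\]
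because both sides are linear in $w+1/w$ and agree at $w=e_2$ and $w=e_4$. Also, $(1-e_4w)(1-e_4/w)\omega(w)$ is $(1-ad)(1-cd)(1-ybd)$ times the weight $\omega$ with $d$ replaced by $qd$, and similarly for $e_2$. So the integrals satisfy the recurrence that Lemma~\ref{lem:column} gives for $m_n$.
\end{proof}

We need a version which holds for all parameters, with no exceptional values.

\begin{proposition}\label{prop:H}
There is a function $H(\zeta)$, symmetric in $e_1,e_2$ and jointly holomorphic in $\zeta,e_1,\dots,e_4,q$ in the region
\[|\zeta|\max(|qe_1|,|qe_2|,|e_3|,|e_4|)<1,\]
with the following properties. For a small circle around $0$, and for small $\zeta$, respectively,
\begin{align}
m_n&=\frac1{2\pi i}\oint\frac{L(\zeta)^n(1-\zeta^2)H(\zeta)}{(1-e_1\zeta)(1-e_2\zeta)}\frac{d\zeta}\zeta,\label{cauchy}\\
\sum_{n\ge0}\frac{m_n}{L(\zeta)^n}&=\frac{(\eta+\zeta)(1+\eta\zeta)H(\zeta)}{\eta(1-e_1\zeta)(1-e_2\zeta)}.\label{gf}
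\end{align}
If $\zeta=1/e_1$ lies in the region, then
\begin{equation}\label{Hvalue}
H(1/e_1)=\frac{(q/e_1^2,\,e_2e_3,\,e_2e_4,\,e_3e_4)_\infty}{(qe_2/e_1,\,e_3/e_1,\,e_4/e_1)_\infty}.
\end{equation}
\end{proposition}
\begin{proof}
First let $|e_i|<|q|$ for all $i$. On the unit circle expand
\[V(w):=\frac{\omega(w)}{w^{-1}-w}=\sum_{k\in\mathbb Z}v_kw^k.\]
Then $v_{-k}=-v_k$, and
\begin{equation}\label{vk}
v_k=\frac1{4\pi i}\oint\frac{w^k-w^{-k}}{w-w^{-1}}\,\omega(w)\frac{dw}w.
\end{equation}
The fraction is a polynomial in $L(w)$, so $v_k$ is a linear combination of $m_0,\dots,m_{k-1}$ for $k\geq1$. It therefore extends holomorphically to all values of the $e_i$.

The products defining $V$ give the classical relation
\[V(qw)\prod_i(qw-e_i)=q^2V(w)\prod_i(1-e_iw).\]
Comparing coefficients gives a linear relation between $v_{k-4},\dots,v_k$, which persists for all $e_i$ by analytic continuation. Its coefficients are bounded for $k\ge0$, and that of $v_k$ is $e_1e_2e_3e_4q^k-q^2\to-q^2$. Hence $V_+(\zeta)=\sum_{k\ge1}v_k\zeta^k$ converges near $0$, locally uniformly in the parameters. The same relation shows that
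\[q^2V_+(\zeta)\prod_i(1-e_i\zeta)-V_+(q\zeta)\prod_i(q\zeta-e_i)\]
is a polynomial in $\zeta$ of degree at most $3$.

Put $F(\zeta)=V_+(\zeta)\prod_i(e_i\zeta)_\infty$. Then $q^2F(\zeta)-F(q\zeta)\prod_i(q\zeta-e_i)$ is entire. By iteration, $F$ is entire in $\zeta$ and holomorphic in the parameters. We define
\[H(\zeta)=\frac{F(\zeta)}{\zeta\,(qe_1\zeta,qe_2\zeta,e_3\zeta,e_4\zeta)_\infty}=\frac{(1-e_1\zeta)(1-e_2\zeta)V_+(\zeta)}\zeta .\]

It is enough to check the three identities for small $e_i$; for \eqref{gf} we continue coefficient by coefficient. Formula \eqref{cauchy} follows from Proposition~\ref{prop:aw} and $V(w)=V_+(w)-V_+(1/w)$. Next,
\[\frac\eta{L(\zeta)-L(w)}=\frac\zeta{(1-\zeta w)(1-\zeta/w)}=\sum_{k\ge1}\zeta^k\,\frac{w^k-w^{-k}}{w-w^{-1}}.\]
By \eqref{vk}, the left side of \eqref{gf} is thus $L(\zeta)V_+(\zeta)/\eta$, as claimed. Finally, $V_+(1/w)$ is regular at $w=1/e_1$ when $e_1$ is small, so
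\[F(1/e_1)=\lim_{w\to1/e_1}V(w)\prod_i(e_iw)_\infty=\frac{(q,\,q/e_1^2,\,e_2e_3,\,e_2e_4,\,e_3e_4)_\infty}{e_1}.\]
This extends to all $e_1\ne0$ and gives \eqref{Hvalue}.
\end{proof}

\begin{corollary}\label{cor:H}
Let $0<q<1$, $\eta>0$, $e_2\ge-1$ and $e_3,e_4\in(-1,0]$.
\begin{itemize}
\item[(i)] If $e_1\ge\max(1,e_2)$, then $H$ is holomorphic and positive at $1/e_1$.
\item[(ii)] If $e_1,e_2>0$ and $e_*=\max(1,e_1,e_2)$, then $|m_n|\le Cn^2L(e_*)^n$ for $n\ge2$, locally uniformly in the parameters.
\end{itemize}
\end{corollary}
\begin{proof}
Every factor in \eqref{Hvalue} is positive, which gives (i). For (ii), integrate in \eqref{cauchy} over $|\zeta|=(1-1/n)/e_*$ and use $|L(\zeta)|\le L(|\zeta|)$.
\end{proof}

\section{Main results}\label{sec:main}

All limits are taken as $n\to\infty$ with the weights fixed. We begin with the case that contains the uniform measure.

\begin{theorem}\label{thm:sym}
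Let $q=u=1$, and put $\mu=\frac14-\frac\tau6$ and $\sigma^2=\frac1{36}-\frac{\tau^2}{45}$.
\begin{itemize}
\item[(i)] The vector
\[\Big(\frac{N_q-\mu n^2}{n^{3/2}},\ \frac{A_n-n/2}{\sqrt n},\ \frac{N_\g-p_1n}{\sqrt n},\ \frac{N_\delta-p_2n}{\sqrt n}\Big)\]
converges in distribution to $N(0,\Sigma)$, where $\rho_i=p_i(1-p_i)$ and
\[\Sigma=\begin{pmatrix}\sigma^2&(p_1-p_2)/36&\rho_1/6&\rho_2/6\\ (p_1-p_2)/36&1/12&0&0\\ \rho_1/6&0&\rho_1&0\\ \rho_2/6&0&0&\rho_2\end{pmatrix}.\]
Moreover, $\E N_q=\mu n^2+O(n\ln^2n)$ and $\var(N_q)\sim\sigma^2n^3$.
\item[(ii)] Jointly with (i), the variables
\[\frac{n-\Gamma_n-g\ln n}{\sqrt{g\ln n}}\quad\text{and}\quad\frac{n-\Delta_n-h\ln n}{\sqrt{h\ln n}}\]
converge to standard normal variables, independent of each other and of the limit in (i).
\item[(iii)] If $\a\g>0$, then, uniformly in $k\in\mathbb Z$,
\[\P(N_q=k)=\frac1{\sqrt{2\pi\sigma^2n^3}}\Big(e^{-(k-\mu n^2)^2/(2\sigma^2n^3)}+o(1)\Big).\]
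\end{itemize}
\end{theorem}

\noindent{\bf Remark:} Since $|\tau|\le1$, we always have $\sigma^2\ge1/180$. The uniform measure has $g=h=p_1=p_2=1/2$ and $\tau=0$. In that case $N_q$, $A_n$, $\Gamma_n$ and $\Delta_n$ are asymptotically independent. The case $\tau=1$ gives the constants $1/12$ and $1/180$ for superfluous ones \cite{hj1}.

\medskip
Now let $q<u=1$, and put
\[Y_n=(N_\a,N_\b,N_\g,N_\delta,N_q,\Pi_n).\]
For $\theta\in\mathbb R^6$ near $0$, multiply the weights $\a,\b,\g,\delta,q$ by $e^{\theta_1},\dots,e^{\theta_5}$ and put $y=e^{\theta_6}$. By \eqref{abcd}, $a,b,c,d$ and $\kappa$ become analytic functions of $\theta$. Define
\[f_0=\ln\big(\kappa(1+\sqrt y)^2\big),\quad f_1=\ln\big(\kappa(1+a)(1+y/a)\big),\quad f_2=\ln\big(\kappa(1+1/b)(1+yb)\big).\]
Let $\mu_i$ and $\Sigma_i$ be the gradient and the Hessian of $f_i$ at $\theta=0$. In particular,
\[\mu_0=\Big(1,1,0,0,\frac q{1-q},\frac12\Big),\qquad \Sigma_0=\operatorname{diag}\Big(0,0,0,0,\frac q{(1-q)^2},\frac18\Big).\]
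We also put
\[\nu_1=\frac{(-2\a,0,2\g,0,-q,-\frac{\a+\g}2)}{\a+\g},\qquad \nu_2=\frac{(0,-2\b,0,2\delta,-q,\frac{\b+\delta}2)}{\b+\delta}.\]
Below, $G_i$ has law $N(0,\Sigma_i)$, $U$ is uniform on $[0,1]$, and the $G_i$, $U$ and $(\xi_1,\xi_2)$ are independent.

\begin{theorem}\label{thm:asym}
Let $0<q<u=1$ and $\a,\b,\g,\delta>0$.
\begin{itemize}
\item[(i)] If $a>\max(1,b)$, then $(Y_n-n\mu_1)/\sqrt n\dto G_1$. If $b>\max(1,a)$, then $(Y_n-n\mu_2)/\sqrt n\dto G_2$.
\item[(ii)] If $\max(a,b)\le1$, then
\[\frac{Y_n-n\mu_0}{\sqrt n}\dto G_0+\xi_1\nu_1+\xi_2\nu_2.\]
Here $\xi_1=0$ if $a<1$, and $\xi_2=0$ if $b<1$. If exactly one of $a,b$ equals $1$, the remaining $\xi_i$ has the Rayleigh density $2te^{-t^2}$, $t>0$. If $a=b=1$, then $(\xi_1,\xi_2)$ has density proportional to $(t_1+t_2)e^{-(t_1+t_2)^2}$, $t_1,t_2>0$.
\item[(iii)] If $a=b>1$, then $Y_n/n\dto U\mu_1+(1-U)\mu_2$. For every vector $w$ orthogonal to $\mu_1-\mu_2$,
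\[\frac{\langle w,Y_n-n\mu_1\rangle}{\sqrt n}\dto\big\langle w,\sqrt U\,G_1+\sqrt{1-U}\,G_2\big\rangle.\]
\item[(iv)] If $a<\max(1,b)$, then $(n-N_\a,N_\g)$ converges in distribution without normalization. If $b<\max(1,a)$, so does $(n-N_\b,N_\delta)$.
\end{itemize}
\end{theorem}

The next theorem adds $A_n$ to this vector in every case. We write $O_\P(x_n)$ for $x_n$ times a tight sequence.

\begin{theorem}\label{thm:diag}
Let $0<q<u=1$ and $\a,\b,\g,\delta>0$.
\begin{itemize}
\item[(i)] If $a<\max(1,b)$, then $A_n=\Pi_n+O_\P(\ln n)$.
\item[(ii)] If $a>\max(1,b)$, then $(Y_n,A_n)$ is asymptotically normal, with linear centering and scale $\sqrt n$. Its parameters are given in \eqref{blockclt} below. The limiting variances of $N_\a$, $N_\g$, $N_q$ and $A_n$ are positive.
\item[(iii)] If $a=\max(1,b)$, there is a constant $\chi\in(0,1]$, given in \eqref{chi}, such that
\[A_n=\Pi_n+\chi N_\g+\begin{cases}O_\P(n^{1/4}\ln n),&a=1,\\ O_\P(n^{1/2}\ln n),&a>1.\end{cases}\]
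\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:phase}
Let $0<q<u=1$ and $\a,\b,\g,\delta>0$.
\begin{itemize}
\item[(i)] Off the lines $a=1\ge b$, $b=1\ge a$ and $a=b>1$, both $N_q$ and $A_n$ have nondegenerate normal limits at scale $\sqrt n$.
\item[(ii)] On the first two lines, the limit of $N_q$ at scale $\sqrt n$ is not normal.
\item[(iii)] On the third line, the limit of $A_n/n$ is uniform on an interval of positive length. The same holds for $N_q/n$ unless $(\a,\g)=(\b,\delta)$. In that case $N_q$ has a nondegenerate normal limit at scale $\sqrt n$.
\end{itemize}
\end{corollary}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:sym}}

We use the procedure of Lemma~\ref{lem:sample}. Let $\cF_j$ be generated by the choices made for the columns $j+1,\dots,n$, and put $x_j=j/n$.

\subsubsection{Reduction to a martingale}
Assign to column $j$ the $q$'s that lie to the left of its $\delta$'s, and the $q$'s in its own $R_j$ free rows. Let $Q_j$ be their number. Each $q$ is assigned to exactly one column. Let $X_j$ be the vector whose coordinates are $Q_j/n$, the indicator that the diagonal letter of column $j$ is $\a/\g$, and the numbers of $\g$'s and of $\delta$'s in that column. Then
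\[\sum_jX_j=(N_q/n,A_n,N_\g,N_\delta).\]
Let $X_j^*$ be the same vector, computed as if $I_j$ were $1$. We have $|X_j-X_j^*|\le C(1-I_j)$ and $\|\sum_j(1-I_j)\|_2=O(\ln n)$.

Let $T_j$ be the number of boxes of column $j$ that lie in free rows and above the highest mark. Then
\[\E(T_j|\cF_j)=(t_j-1)\big(1-(1-1/t_j)^{R_j}\big),\qquad (1-1/t_j)^{R_j}=e^{-\ell_j}+O(1/j).\]
In $X_j^*$, these boxes are $q$'s with probability $p_1$. The other unmarked boxes in free rows are $q$'s with probability $1-p_2$. Each of the $K_j$ lower marks is a $\delta$ with probability $p_2$, and it then contributes $j-1$ further $q$'s. Therefore
\begin{gather*}
\E(X_j^*|\cF_j)=\phi(x_j,\ell_j)+O\big((1+\ell_j)/j\big),\\
\phi(x,\ell)=\big(x(\ell-\tau+\tau e^{-\ell}),\ e^{-\ell},\ p_1,\ p_2\ell\big).
\end{gather*}
The derivatives $\phi'$ and $\phi''$ in $\ell$ are bounded for $0\le x\le1$, $\ell\ge0$. By Taylor's formula and \eqref{moments},
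\[\E(X_j^*|\cF_j)=\phi\Big(x_j,\ln\frac1{x_j}\Big)+\phi'\Big(x_j,\ln\frac1{x_j}\Big)(\ell_j-\lambda_j),\]
up to an error of $L^2$ norm $O((1+\lambda_j)/j)$. These errors add up to $O(\ln^2n)$. The first terms add up to $n(\mu,\frac12,p_1,p_2)+O(\ln n)$.

For the second terms, note that $\ell_{j-1}=\ell_j+(I_j-(K_j-\ell_j))/t_{j-1}$. Hence
\[\ell_i-\lambda_i=\sum_{j>i}\frac{(I_j-\E I_j)-(K_j-\ell_j)}{t_{j-1}}.\]
We exchange the order of summation and put $\psi_j=t_{j-1}^{-1}\sum_{i<j}\phi'(x_i,\ln(1/x_i))$. These vectors are bounded, and if $x_j\to x>0$ they converge to
\[\psi(x)=\Big(\frac x2-\frac{\tau x^2}3,\ -\frac x2,\ 0,\ p_2\Big).\]
The terms containing $I_j-\E I_j$ have total $L^2$ norm $O(\ln n)$. We conclude that
\begin{equation}\label{mart}
\Big\|(N_q/n,A_n,N_\g,N_\delta)-n(\mu,\tfrac12,p_1,p_2)-\sum_jM_j\Big\|_2=O(\ln^2n),
\end{equation}
where
\[M_j=X_j^*-\E(X_j^*|\cF_j)-\psi_j(K_j-\ell_j).\]
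The sequence $M_n,\dots,M_1$ is a martingale difference sequence. Also $|M_j|\le C(1+K_j+\ell_j)$, so $\E|M_j|^4\le C(1+\lambda_j)^4$ and $\sum_j\E|M_j|^4=O(n)$.

\subsubsection{The covariance}
Let $x_j\to x\in(0,1)$, and put $\lambda=\ln(1/x)$. By \eqref{moments}, $\ell_j\to\lambda$ in probability. Number the free rows from the bottom and divide by $t_j$. The marks then converge to a unit Poisson process on $[0,\lambda]$. Its $K$ points cut the interval into gaps $s_1,\dots,s_K$ and a top gap $T$. The limit of $X_j^*$ is
\[X=\Big(x\Big(\epsilon_0T+\sum_{i=1}^K\big(\epsilon_i+(1-\epsilon_i)s_i\big)\Big),\ \mathbf 1_{K=0},\ \epsilon_0,\ \sum_{i=1}^K\epsilon_i\Big),\]
where the $\epsilon_i$ are independent indicators, with mean $p_1$ for $i=0$ and $p_2$ for $i\ge1$.

By the fourth moment bounds, $\cov(M_j|\cF_j)$ converges in $L^1$ to $\Sigma(x):=\cov(X-\psi(x)K)$. By dominated convergence,
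\begin{equation}\label{condcov}
\frac1n\sum_j\cov(M_j|\cF_j)\longrightarrow\int_0^1\Sigma(x)\,dx\quad\text{in }L^1.
\end{equation}

Put $k=p_2-\frac12+\frac{\tau x}3$. Up to a constant, $X-\psi(x)K$ is the sum of the uncorrelated vectors
\begin{gather*}
(\epsilon_0-p_1)(xT,0,1,0),\qquad \sum_{i=1}^K(\epsilon_i-p_2)\big(x(1-s_i),0,0,1\big),\\
\big(x(kK-\tau T),\ \mathbf 1_{K=0}+xK/2,\ 0,\ 0\big).
\end{gather*}
The variable $T$ is a unit exponential truncated at $\lambda$. With $J=1-x-x\lambda$ we have
\begin{gather*}
\E T=1-x,\qquad \E T^2=2J,\qquad \cov(T,K)=-J,\\
\cov(T,\mathbf 1_{K=0})=x(\lambda-1+x),\qquad \cov(K,\mathbf 1_{K=0})=-x\lambda .
\end{gather*}
The third formula holds because adding a point at distance $t<T$ from the top shortens $T$ by $T-t$. Next, $\sum s_i=\lambda-T$ and
\[\E\Big(T^2+\sum s_i^2\Big)=\int_0^\lambda\!\!\int_0^\lambda e^{-|t-t'|}\,dt\,dt'=2(\lambda-1+x).\]
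So $\E\sum(1-s_i)=1-x$ and $\E\sum(1-s_i)^2=\lambda-2J$. The nonzero entries of $\Sigma(x)$, up to symmetry, are thus
\begin{align*}
\Sigma_{11}&=x^2\big(2\rho_1J+\rho_2(\lambda-2J)+\tau^2(1-2x\lambda-x^2)+2\tau kJ+k^2\lambda\big),\\
\Sigma_{12}&=x^2\big(\tau(1-x-\lambda)+\tau J/2-k\lambda/2\big),\qquad \Sigma_{22}=x(1-x)-\tfrac34x^2\lambda,\\
\Sigma_{13}&=\rho_1x(1-x),\qquad\Sigma_{14}=\rho_2x(1-x),\qquad\Sigma_{33}=\rho_1,\qquad\Sigma_{44}=\rho_2\lambda .
\end{align*}
We integrate using $\int_0^1x^m\lambda\,dx=(m+1)^{-2}$. With $k_0=p_2-\frac12$, the first entry gives
\[\frac{\rho_1}{24}+\frac{5\rho_2}{72}+\frac{7\tau^2}{360}+\frac{k_0\tau}{12}+\frac{k_0^2}9=\frac1{36}-\frac{\tau^2}{45},\]
since $\rho_1=\frac14-(k_0+\tau)^2$ and $\rho_2=\frac14-k_0^2$. The second gives $-\tau/36-k_0/18=(p_1-p_2)/36$. The other entries are immediate, and the integral in \eqref{condcov} is $\Sigma$.

The martingale central limit theorem \cite[Corollary~3.1]{hh} requires convergence in probability of the conditional covariances and the Lindeberg condition. These follow from \eqref{condcov} and $\sum_j\E|M_j|^4=O(n)$. Together with \eqref{mart} this proves (i), including the statements on the mean and variance.

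\subsubsection{The logarithmic coordinates}
Let $m=\lfloor n/\ln n\rfloor$. Since $\sum_{j\le m}\E|M_j|^2=o(n)$, the limit in (i) is also the limit of the $\cF_m$--measurable vector $n^{-1/2}\sum_{j>m}M_j$.

Let $I_j'$ indicate that an individual is born in column $j$ and survives to the end. Then
\[(n-\Gamma_n,\,n-\Delta_n)=\sum_j(1-I_j,\,I_j').\]
The summands are independent. Each consists of two mutually exclusive indicators, with means $g/(g+t_{j-1})$ and $h/(g+t_{j-1})$. The terms with $j>m$ have total mean $O(\ln\ln n)$ and can be dropped. The sum over $j\le m$ is independent of $\cF_m$. Its coordinates have means and variances $g\ln m+O(1)$ and $h\ln m+O(1)$, and bounded covariance. The Lindeberg theorem gives (ii).

\subsubsection{The local limit theorem}
Here $\rho_1>0$. Condition on everything except the choices between $\a$ and $\g$. Then $N_q$ is a constant plus $\sum_jI_jT_j\epsilon_j'$, with independent indicators $\epsilon'_j$ of mean $p_1$. Hence
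\[|\E e^{itN_q}|\le\E\prod_{n/3\le j\le n/2}\big(1-\rho_1I_j(1-\cos tT_j)\big).\]
For these $j$ and large $n$ we have $\E R_j\ge n/3$, so $\P(R_j<n/4)\le e^{-\eps n}$ by the Chernoff bound. If $R_j\ge n/4$, then $\P(T_j=i|\cF_j)\ge\eps/n$ for $0\le i<n/4$. On that event, the conditional mean of the $j$th factor is at most $1-\eps\min(1,n^2t^2)$ for $|t|\le\pi$. Successive conditioning gives
\[|\E e^{itN_q}|\le e^{-\eps\min(n,\,n^3t^2)}+Ce^{-\eps n},\qquad|t|\le\pi.\]
Part (iii) now follows from (i) by Fourier inversion and dominated convergence. \qed

\subsection{Proof of Theorem~\ref{thm:asym}}

Let $Z_n(\theta)=Z_n\,\E e^{\langle\theta,Y_n\rangle}$. For small real $\theta$ we have, uniformly,
\[Z_n(\theta)=\kappa^nm_n(1+o(1)),\qquad e^{f_0}=\kappa L(1),\qquad e^{f_i}=\kappa L(e_i)\quad(i=1,2),\]
where all parameters are evaluated at $\theta$. It suffices to prove convergence of moment generating functions near the origin. The conditions in the headings refer to $\theta=0$.

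\subsubsection{The case $\max(a,b)>1$, $a\ne b$}
By symmetry in $e_1,e_2$ we may take $a>b$. Choose $\rho\in(1/a,1)$ with $\rho\max(b,qa)<1$. Move the contour in \eqref{cauchy} to $|\zeta|=\rho$. For small $\theta$ it crosses only the pole $1/e_1$, and on the new contour $|L(\zeta)|\le L(\rho)<L(e_1)$. So, uniformly,
\begin{equation}\label{pole}
Z_n(\theta)\sim\frac{(1-e_1^{-2})H(1/e_1)}{1-e_2/e_1}\,e^{nf_1(\theta)}.
\end{equation}
The prefactor is continuous, and it is positive by Corollary~\ref{cor:H}. Taking $\theta=w/\sqrt n$ and expanding $f_1$ to second order gives (i).

\subsubsection{The case $a=b>1$}
Choose $\rho\in(1/a,1)$ with $\rho qa<1$. The contour now crosses both poles. With $\Phi_n(e)=(e-1/e)H(1/e)L(e)^n$, they contribute
\[\frac{\Phi_n(e_1)-\Phi_n(e_2)}{e_1-e_2}=\int_0^1\Phi_n'\big(te_1+(1-t)e_2\big)\,dt.\]
The integral form is also valid when $e_1=e_2$. As $n\to\infty$, $\theta\to0$ and $e\to a$, we have $\Phi_n'(e)\sim CnL(e)^n$ with $C>0$. If moreover $e_1-e_2=O(1/n)$, it follows that
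\begin{equation}\label{double}
Z_n(\theta)\sim Cn\int_0^1e^{n(tf_1(\theta)+(1-t)f_2(\theta))}\,dt.
\end{equation}
Taking $\theta=w/n$ gives the first claim in (iii). If $w\perp\mu_1-\mu_2$ and $\theta$ is a multiple of $w/\sqrt n$, then $f_1(\theta)-f_2(\theta)=O(1/n)$. Since $L'(a)\ne0$, again $e_1-e_2=O(1/n)$, and \eqref{double} gives the second claim.

\subsubsection{The case $\max(a,b)<1$}
Proposition~\ref{prop:aw} applies. On $w=e^{i\varphi}$, the function $L=|1+\eta w|^2$ has a unique, nondegenerate maximum at $\varphi=0$, where $\omega/\varphi^2$ has a positive limit. Laplace's method gives, uniformly,
\begin{equation}\label{mc}
Z_n(\theta)\sim C(\theta)\,n^{-3/2}e^{nf_0(\theta)},
\end{equation}
with $C(\theta)$ positive and continuous. This proves (ii) in this case.

\subsubsection{The case $\max(a,b)=1$}
Let $\mathcal I$ be the set of $i\in\{1,2\}$ with $e_i=1$ at $\theta=0$. Differentiating $(1+a)(\a-\g/a)=1-q$ and its analogue for $b$ shows that $\nabla\ln e_i=\nu_i$ at $\theta=0$ for $i\in\mathcal I$. Take $\theta=w/\sqrt n$ and put $\sigma_i=\langle w,\nu_i\rangle$.

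In \eqref{cauchy} set $\zeta=e^{-s/\sqrt n}$, where $\operatorname{Re}s$ is a fixed number greater than $|\sigma_1|+|\sigma_2|$ and $|\operatorname{Im}s|\le\pi\sqrt n$. For fixed $s$ and $i\in\mathcal I$,
\[\Big(\frac{L(\zeta)}{L(1)}\Big)^n\to e^{s^2/4},\qquad\sqrt n(1-\zeta^2)\to2s,\qquad\sqrt n(1-e_i\zeta)\to s-\sigma_i.\]
On the whole contour $H$ is bounded, and
\[\Big|\frac{L(\zeta)}{L(1)}\Big|^n\le Ce^{-\eps(\operatorname{Im}s)^2},\qquad \sqrt n\,|1-\zeta^2|\le C|s|,\qquad \sqrt n\,|1-e_i\zeta|\ge\eps .\]
So dominated convergence applies. We write $1/(s-\sigma_i)=\int_0^\infty e^{-(s-\sigma_i)t_i}dt_i$ and use
\[\frac1{2\pi i}\int2s\,e^{s^2/4-st}\,ds=\frac4{\sqrt\pi}\,te^{-t^2}.\]
With $t=\sum_{i\in\mathcal I}t_i$, the result is
\begin{equation}\label{crit}
Z_n(\theta)\sim\frac{4H(1)\,n^{|\mathcal I|/2-1}e^{nf_0(\theta)}}{\sqrt\pi\prod_{i\in\{1,2\}\setminus\mathcal I}(1-e_i)}\int_{(0,\infty)^{\mathcal I}}e^{\sum\sigma_it_i}\,te^{-t^2}\prod dt_i .
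\end{equation}
Here $H(1)>0$ by Corollary~\ref{cor:H}. Dividing by the same formula for $w=0$ completes the proof of (ii).

\subsubsection{Letters that need no normalization}
Let $b<\max(1,a)$, and let $\theta$ be small and fixed, with only $\theta_2$ and $\theta_4$ nonzero. This leaves $a$ and $q$ unchanged and multiplies $\kappa$ by $e^{\theta_2}$. Apply \eqref{pole}, \eqref{mc} or \eqref{crit} (with $w=0$) to the new weights. The constant in each formula is continuous in $\b$ and $\delta$. Hence $\E e^{\theta_2(N_\b-n)+\theta_4N_\delta}$ converges near $0$ to a continuous function. The other half of (iv) is symmetric. \qed

\medskip
For later use, let $x_0=1/(\kappa L(\max(1,a,b)))$, evaluated at $\theta=0$. The four cases show that
\begin{equation}\label{lower}
Z_nx_0^n\ge\eps n^{-3/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:diag}}

We start from the identity $A_n=\Pi_n+D^\g-D^\delta$.

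\subsubsection{There are few $\delta$'s on the diagonal}
Take $y=1$, let $b,d$ be as in \eqref{abcd}, and apply Lemma~\ref{lem:column} to the pair $(b,q^jd)$. Its coefficients are bounded in $j$, because $b-q^jd\ge b$. Also
\[0<w_{qb,q^jd}(S)\le w_{b,q^{j+1}d}(S),\]
since both sides have $s=q^{j+1}$ and the left side has the smaller $z$. By iteration, the tableaux obtained from $S$ by adding $2l$ columns have total weight at most $C^{2l}w_{b,q^{2l}d}(S)$.

Let $l=\lceil\ln n/\ln(1/q)\rceil$, so that $q^l\le1/n$. Then $z(b,q^{2l}d)/z(b,q^ld)=1+O(1/n)$. For $S$ of size $n-2l$ this gives
\[w_{b,q^{2l}d}(S)\le Cn^{-N_\delta(S)}w_{b,q^ld}(S).\]
So the probability that at least $k$ letters $\delta$ lie outside the first $2l$ columns is at most
\[C^{2l+1}n^{-k}\,\frac{Z_{n-2l}(b,q^ld)}{Z_n}\le n^{C-k},\]
by Corollary~\ref{cor:H}(ii) and \eqref{lower}. The constant in the exponent does not depend on $k$. Choosing $k$ large, we get $D^\delta=O_\P(\ln n)$.

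If $a<\max(1,b)$, then $D^\g\le N_\g$ is tight by Theorem~\ref{thm:asym}(iv), and (i) follows. From now on $a\ge\max(1,b)$.

\subsubsection{Blocks}
Call a tableau {\it closed} if each of its rows contains a $\b$. Suppose that the $m$ rightmost columns of a tableau of size $n$ form a closed tableau. Then the rest of the top $m$ rows consists of $u$'s, and the lower rows form an arbitrary tableau of size $n-m$. The weight is the product of the weights of the two parts, and $Y_n$, $A_n$ and $D^\g$ are additive.

Cut at every such $m$. This writes a tableau uniquely as a sequence of {\it blocks} $B_1,\dots,B_k$, followed by a {\it tail} $T$. A block is a nonempty closed tableau that cannot be cut further, and a tail is a possibly empty tableau with no cut at any $m\ge1$. The single box $\b$ is a block, and so is \eqref{example}.

Let $\cB,\cT,\cC,\cZ$ be the generating functions of blocks, tails, closed tableaux and all tableaux, with weight $\wt(S)e^{\langle\theta,Y(S)\rangle}x^{|S|}$, where $|S|$ is the size. Then $\cC=1/(1-\cB)$ and $\cZ=\cC\cT$.

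Closed tableaux are selected by $z=s=0$, that is, by $(b,d)=(-1,0)$. Let $H^0$ be the function $H$ for $e_2=-\eta$ and $e_4=0$. Substitute $\kappa x=1/L(\zeta)$, which is an increasing analytic change of variable for $0<\zeta<1$. By \eqref{gf},
\[\cC=\frac{(\eta+\zeta)H^0(\zeta)}{\eta(1-e_1\zeta)},\qquad
\cZ=\frac{(\eta+\zeta)(1+\eta\zeta)H(\zeta)}{\eta(1-e_1\zeta)(1-e_2\zeta)}+\cR(x).\]
Here $\cR(x)=\sum_n(1-(abcdq^n)_\infty)Z_n(\theta)x^n$. Its radius of convergence exceeds that of $\cZ$ by a factor of at least $1/q$. Hence
\begin{equation}\label{BT}
\cB=1-\frac{\eta(1-e_1\zeta)}{(\eta+\zeta)H^0(\zeta)},\qquad
\cT=\frac{(1+\eta\zeta)H(\zeta)}{(1-e_2\zeta)H^0(\zeta)}+\cR(x)(1-\cB).
\end{equation}

By Corollary~\ref{cor:H}(ii), all these series converge for $0<\zeta<\min(1,1/e_1,1/e_2)$. This threshold tends to $1/a$ as $\theta\to0$; here and below $a$ and $b$ denote the values at $\theta=0$. By Corollary~\ref{cor:H}(i), the functions $H$, $1/H^0$ and $\cR$ are holomorphic in a fixed neighborhood of $\zeta=1/a$ for all small $\theta$. So \eqref{BT} continues $\cB$ and $\cT$ analytically along the real axis, past $\zeta=1/e_1$. Both series have nonnegative coefficients. By Pringsheim's theorem there is $\eps_0>0$ such that, for all small $\theta$,
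\begin{equation}\label{conv}
\cB\text{ and }\cT\text{ converge and satisfy \eqref{BT} for }0<\zeta<\min(1,\,1/e_2,\,1/a+\eps_0).
\end{equation}

At $\theta=0$, the point $\zeta=1/a$ corresponds to $x=x_0$, and \eqref{BT} gives $\cB(x_0)=1$. Thus
\[\pi(B)=\wt(B)\,x_0^{|B|}\]
is a probability distribution on blocks.

\subsubsection{The case $a>\max(1,b)$}
By \eqref{conv}, $\cB$ and $\cT$ converge at some $x>x_0$ for $\theta=(\eps,\dots,\eps)$. Put $W=(Y,A)$, and add a variable that marks $A$. Since $A(S)\le|S|$, the enlarged series are holomorphic for $|x|<x_0+\eps$, with all seven marking parameters complex and small.

There is a block of size one. So, when the parameters vanish, $x_0$ is the only zero of $1-\cB$ in $|x|\le x_0$. This zero is simple, and $\cT(x_0)>0$. For small parameters $\cT/(1-\cB)$ therefore has one dominant simple pole $x(\theta)$, which is analytic in $\theta$. Extracting coefficients, as in Bender's theorem \cite{bender}, gives
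\[\E e^{\langle\theta,W_n\rangle}\sim C(\theta)\big(x_0/x(\theta)\big)^n\]
uniformly, with $C(\theta)$ continuous. Differentiating $\cB(x(\theta))=1$ twice, we obtain
\begin{equation}\label{blockclt}
\frac{W_n-n\bar\mu}{\sqrt n}\dto N\Big(0,\ \frac{\cov_\pi(W(B)-\bar\mu|B|)}{\E_\pi|B|}\Big),\qquad\bar\mu=\frac{\E_\pi W(B)}{\E_\pi|B|}.
\end{equation}
A coordinate has zero variance only if it is proportional to $|B|$ on all blocks. Each of $N_\a,N_\g,N_q,A$ vanishes on the block $\b$ and is positive on the block \eqref{example}. This proves (ii).

\subsubsection{The case $a=\max(1,b)$}
Take $\theta=(0,0,\eps,0,0,0)$. This changes none of $\kappa$, $\eta$, $e_2$, so \eqref{conv} covers all $x<x_0$. As $x\uparrow x_0$, \eqref{BT} shows that $\cB$ stays bounded and that
\[\cT\le \frac C{1-a\zeta}\le \frac C{x_0-x}.\]
Consequently,
\begin{equation}\label{expmom}
\E_\pi e^{\eps N_\g(B)}<\infty,\qquad \sum_{|T|=j}\wt(T)\,e^{\eps N_\g(T)}x_0^j\le C(j+1).
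\end{equation}
Define
\begin{equation}\label{chi}
\chi=\frac{\E_\pi D^\g(B)}{\E_\pi N_\g(B)}.
\end{equation}
The block \eqref{example} shows that $\chi>0$.

A tableau of size $n$ with decomposition $B_1,\dots,B_k,T$ has probability
\[\pi(B_1)\cdots\pi(B_k)\,\frac{\wt(T)\,x_0^{|T|}}{Z_nx_0^n}.\]
By \eqref{lower} and \eqref{expmom}, $\P(N_\g(T)>\ln^2n)\le n^Ce^{-\eps\ln^2n}$. For the same reason, an event concerning the blocks has probability at most $n^C$ times the maximum, over $k\le n$, of its probability for $k$ independent blocks with law $\pi$.

Under $\pi$, the variables $D^\g(B)-\chi N_\g(B)$ and $N_\g(B)-\E_\pi N_\g$ are centered and have exponential moments. By Bernstein's inequality, a sum of $k$ independent copies of either exceeds $\sqrt k\ln n+\ln^2n$ in absolute value with probability at most $2e^{-\eps\ln^2n}$. So, with probability tending to $1$, both sums over the blocks of the random tableau obey this bound. The bound for the second sum gives $k\le C(N_\g+\ln^2n)$. The bound for the first sum, with the estimate for the tail, then gives
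\[|D^\g-\chi N_\g|\le C\big(\sqrt{N_\g}\,\ln n+\ln^2n\big).\]
We always have $N_\g\le n$. If $a=1$, then $N_\g=O_\P(\sqrt n)$ by Theorem~\ref{thm:asym}(ii). This proves (iii). \qed

\subsection{Proof of Corollary~\ref{cor:phase}}

For $a>\max(1,b)$, part (i) is contained in Theorem~\ref{thm:diag}(ii). The entry $(\Sigma_1)_{55}$ does not depend on $\b,\delta$, so it is positive whenever $a>1$. By symmetry, $(\Sigma_2)_{55}>0$ whenever $b>1$. We also have $(\Sigma_2)_{66}=b/(1+b)^2$, and $\Sigma_0$ is explicit. With Theorem~\ref{thm:diag}(i) this proves (i).

On the first two lines, the limit for $N_q$ is a normal variable plus an independent, nonconstant, negative variable. By Cram\'er's decomposition theorem it is not normal.

Now let $a=b>1$. Differentiation gives
\begin{align*}
(\mu_1)_3&=\frac{(a-1)|c|}{a+|c|},&(\mu_1)_5&=\frac{q(1-ac)}{(1-q)(a-c)},&(\mu_1)_6&=\frac1{1+a},\\
(\mu_2)_3&=0,&(\mu_2)_5&=\frac{q(1-ad)}{(1-q)(a-d)},&(\mu_2)_6&=\frac a{1+a}.
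\end{align*}
Since $|c|<1$, we have $(\mu_1)_3<(a-1)/(a+1)$, and so $(\mu_1)_6+\chi(\mu_1)_3<(\mu_2)_6$. The claim for $A_n$ follows from Theorems~\ref{thm:asym}(iii) and~\ref{thm:diag}(iii). The fifth coordinates agree exactly when $c=d$, that is, when $(\a,\g)=(\b,\delta)$. In that case $(\Sigma_1)_{55}=(\Sigma_2)_{55}>0$, and the mixture in Theorem~\ref{thm:asym}(iii) is normal. \qed

\section{Conclusion and further remarks}

Together with the exchange of $q$ and $u$, the three theorems give the limit laws of the letter counts and of $A_n$ for every choice of six positive weights. The constants are explicit, except for those involving $A_n$ when $q<u$ and $a\ge\max(1,b)$. There we have only the expressions \eqref{blockclt} and \eqref{chi}. The difficulty is visible in Lemma~\ref{lem:column}: the vector $\mathbf v$ lies in the span of two eigenvectors because $\a$ and $\delta$ carry the same marker on the diagonal, as do $\b$ and $\g$.

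We have not treated vanishing weights when $q\ne u$, nor weights that vary with $n$. The mean of $N_q$ has order $n^2$ for $q=u$ and order $n$ for $q<u$. It would be interesting to describe the passage between the two, starting with $q/u=e^{-t/n}$.

\end{document}
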